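\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\def\bfk{{\Bbbk}}
\def\frm{{\mathfrak m}}
\def\ot{\otimes}
\def\hot{\mathbin{\widehat\otimes}}
\def\oH{{\mathcal H}}
\def\oP{{\mathcal P}}
\def\oQ{{\mathcal Q}}
\def\oL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Lie{{\mathcal L{\it ie}}}
\def\Linf{{\rm L}_\infty}
\def\la{\langle}
\def\ra{\rangle}

\title[Cubic actions for the master equation]
{Cubic actions for the classical and quantum master equations}
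\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether every solution of the master equation arises from a cubic
one by integrating out auxiliary fields. For the classical master equation
we prove that it does: every cyclic $\Linf$-algebra is exactly the homotopy
transfer of a differential graded Lie algebra with a nondegenerate invariant
form. This answers a question of Chiaffrino, Mamade and Zwiebach. For loop
homotopy Lie algebras the statement fails when each field is required to
occur in finitely many vertices: Kontsevich's tetrahedron obstructs a
polynomial solution in ten variables. For the quantum master equation of the
MV formalism, in which loops are not counted, it holds again: all solutions
on a given finite-dimensional space come from a single cubic action with a
varying linear source.
\end{abstract}

\maketitle

\tableofcontents

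\section{Introduction}

Closed String Field Theory and other sources of homotopical algebra governed
by surfaces produce infinite families of multilinear operations. In the
Batalin--Vilkovisky (BV) formalism the operations are the Taylor coefficients
of an action $S=S^{(0)}+\hbar S^{(1)}+\cdots$, and their relations form the
quantum master equation (QME)
\begin{equation}\label{QME}
\hbar\Delta S+\tfrac12\{S,S\}=0 .
\end{equation}
The term $S^{(0)}$ solves the classical master equation and describes a
cyclic $\Linf$-algebra, while $S$ describes a loop homotopy Lie algebra
\cite{zwiebach,markl}. Markl and Voronov \cite{mv} regard the study of
\eqref{QME} as a quantization of deformation theory, see also \cite{voronov}.

A basic fact of ordinary deformation theory is that the higher operations can
be removed. Every $\Linf$-algebra is quasi-isomorphic to a differential graded
(dg) Lie algebra, so every Maurer--Cartan equation can be made quadratic. The
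counterpart for the master equation would say that every solution is obtained,
by integrating out auxiliary fields, from one of Chern--Simons form
\begin{equation}\label{CS}
\tfrac12\la d\Psi,\Psi\ra+\tfrac16\la[\Psi,\Psi],\Psi\ra .
\end{equation}

The question is an old one in string theory. Sonoda and Zwiebach \cite{sz}
excluded a cubic theory of a single closed string field. According to
\cite{cmz}, Stasheff suggested in the early 1990s that the bar--cobar
construction might supply the missing fields. Chiaffrino, Mamade and Zwiebach
\cite{cmz} have recently carried this out for the field equations. The
bar--cobar construction does not provide the bilinear form needed in
\eqref{CS}, and they leave open whether their equations, or equivalent ones,
come from a cubic action. They do not address the quantum theory. Erbin
\cite{erbin} obtains a cubic action at tree level by Hubbard--Stratonovich
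transformations, under invertibility assumptions on the vertices, but it is not
the action of a dg Lie algebra. The difficulty is not to lower the degree of a
function by auxiliary variables, which is a familiar device \cite{double}. It
is to do so while keeping both the master equation and the nondegeneracy of the
form.

The present work starts from the observation that one should strictify the
algebra and its propagator at the same time. Once the propagator is among the
operations, the radical of the form is stable under it and can be divided out
without changing the cohomology. This gives our first main result,
Theorem~\ref{classical}: every cyclic $\Linf$-algebra, of any dimension, is
exactly the tree-level effective theory of an action \eqref{CS}. The same holds
over every binary Koszul cyclic operad, see Theorem~\ref{general}. We rely on
the operadic description of Hodge decompositions by Chuang and Lazarev
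\cite{cl1,cl2}, who used it in the opposite direction, to construct minimal
models. Division by the radical is the idea of the Gelfand--Naimark--Segal
construction. The closest earlier results we know are the Poincar\'e duality
models of simply connected commutative algebras by Lambrechts and Stanley
\cite{ls} and their Hodge-theoretic treatment by H\'ajek \cite{hajek}.

Loop diagrams involve traces, so the quantum question needs a finiteness
condition. We require that each field occur in finitely many vertices, which
still allows infinitely many fields. The answer then depends on whether loops
are counted. If they are, it is negative. Theorem~\ref{obstruction} shows that
Kontsevich's tetrahedral cocycle \cite{kontsevich,mw} obstructs such cubic
models, and Theorem~\ref{nogo} exhibits an obstructed polynomial solution of
\eqref{QME} in ten variables. In the MV formalism \cite{mv} the QME reads
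$De^S=0$, for one square-zero operator $D$ and with no grading by genus. Here
the answer is positive in a strong form. By Theorem~\ref{universal}, one fixed
cubic action yields all solutions as its linear source varies. The proof rests
on the remark, stressed in \cite{mv}, that this equation is linear in $e^S$.

\smallskip
\noindent{\bf Disclaimer.}
Our results are algebraic. Theorem~\ref{classical} applies to closed string
field theory insofar as its products form a cyclic $\Linf$-algebra, and we make
no claim about locality or about a worldsheet meaning of the new fields.
Theorem~\ref{nogo} excludes a locally finite construction valid for all loop
homotopy Lie algebras. We have not computed the obstruction in any particular
string background.

\smallskip
\noindent{\bf Conventions.}
We work over a field $\bfk$ of characteristic zero. Vector spaces are
$\mathbb Z$-graded, differentials have degree $+1$, and the Koszul sign rule is
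in force. We write $\Sym(U)$ for the graded symmetric algebra, $U^\vee$ for the
dual, and $\Sigma_k$ for the symmetric group. The \emph{length} of a monomial
is its number of variables, counted with multiplicity. Rings of coefficients
are commutative $\bfk$-algebras concentrated in degree zero. Our references for
operads and cyclic operads are \cite{lv,gk}.

\section{Cubic models}

\begin{definition}
Fix an integer $n$. A \emph{cyclic complex} is a complex $(V,d)$ with a graded
symmetric chain map $\la-,-\ra:V\ot V\to\bfk[-n]$ such that only $0$ is
orthogonal to all of $V$. A \emph{cyclic $\Linf$-algebra} is a cyclic complex
with an $\Linf$-structure $l_1=d,l_2,l_3,\ldots$ for which the forms
\[
\la l_k(v_1,\ldots,v_k),v_{k+1}\ra,\qquad k\ge2,
\]
are graded antisymmetric. It is a \emph{cyclic dg Lie algebra} if $l_k=0$ for
$k\ge3$.
\end{definition}

No finiteness is assumed. The BV formalism corresponds to $n=3$. The action is
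then
\[
S(\Psi)=\sum_{k\ge1}\pm\frac1{(k+1)!}\la l_k(\Psi,\ldots,\Psi),\Psi\ra ,
\]
and the classical master equation is the list of $\Linf$-relations. For a
cyclic dg Lie algebra the action is \eqref{CS}. Since the form is
nondegenerate, its Euler--Lagrange equation is precisely
$d\Psi+\frac12[\Psi,\Psi]=0$.

\begin{definition}[Cf.\ \cite{cl2}]
A \emph{Hodge decomposition} of a cyclic complex $W$ consists of a chain map
$e:W\to W$ and a map $h:W\to W$ of degree $-1$ such that
\begin{gather}
\label{hodge}
dh+hd=1-e,\qquad e^2=e,\qquad h^2=he=eh=0,\\
\nonumber
\la ea,b\ra=\la a,eb\ra,\qquad \la ha,b\ra=(-1)^{|a|}\la a,hb\ra .
\end{gather}
\end{definition}

We do not require $d$ to vanish on $eW$. If $W$ is a cyclic dg Lie algebra, then
$eW$ is a cyclic $\Linf$-algebra, quasi-isomorphic to $W$, with the
\emph{transferred} operations
\begin{equation}\label{transfer}
l_k=\sum_t\pm\, e\circ t\circ e^{\ot k},\qquad k\ge2 .
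\end{equation}
Here $t$ runs over binary trees with $k$ labelled leaves, with the bracket at
each vertex and $h$ on each internal edge, see \cite[\S10.3]{lv} and \cite{cl2}.

\begin{definition}\label{model}
A \emph{cubic model} of a cyclic $\Linf$-algebra $V$ is a cyclic dg Lie algebra
$W$ with a Hodge decomposition and an isomorphism of cyclic complexes
$eW\cong V$ which takes the operations \eqref{transfer} to those of $V$.
\end{definition}

\begin{remark}[Geometric interpretation]\label{geometry}
One has $W=V\oplus hW\oplus dhW$, and the last two summands are isotropic.
Coordinates on $hW$ are the auxiliary fields and coordinates on $dhW$ are their
antifields. The kinetic term is nondegenerate on $hW$, and $h$ is the
propagator. Formula \eqref{transfer} is the Feynman expansion of the critical
value of \eqref{CS} along $hW$, with the antifields set to zero
\cite{kajiura,djp}. Thus in a cubic model the elimination of the auxiliary
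fields returns the action of $V$ itself, with no field redefinition.
\end{remark}

\section{The operad of Hodge decompositions}\label{sec:operad}

For a cyclic dg operad $\oP$, the group $\Sigma_{k+1}$ acts on $\oP(k)$ by
permuting all $k+1$ legs of an operation. A \emph{cyclic $\oP$-algebra} is a
cyclic complex $V$ with a dg $\oP$-algebra structure such that the chain maps
\[
\theta_V:\oP(k)\ot V^{\ot k+1}\to\bfk[-n],\qquad
\theta_V(\mu;v_1,\ldots,v_{k+1}):=\la\mu(v_1,\ldots,v_k),v_{k+1}\ra,
\]
are $\Sigma_{k+1}$-invariant. It is enough to check this on generators of $\oP$.
Operations $\mu\in\oP(k)$ and $\nu\in\oP(l)$ can be glued along their outputs
into an operation $\mu*\nu$ with $k+l$ legs. Invariance gives
\begin{equation}\label{glue}
\theta_V(\mu*\nu;a,b)=(-1)^{|\nu||a|}\la\mu(a),\nu(b)\ra,
\qquad a\in V^{\ot k},\ b\in V^{\ot l}.
\end{equation}

Let $\oH$ be a cyclic dg operad with $\oH(0)=0$, and let $e\in\oH(1)$ be a
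closed idempotent of degree zero fixed by $\Sigma_2$. The operations
$e\circ\mu\circ e^{\ot k}$ form a cyclic dg operad $e\oH e$ with unit $e$. If
$W$ is a cyclic $\oH$-algebra, then $eW$ is a cyclic $e\oH e$-algebra.

\begin{lemma}\label{extension}
Every cyclic $e\oH e$-algebra $V$ is isomorphic to $eW$ for some cyclic
$\oH$-algebra $W$.
\end{lemma}

\begin{proof}
Put $M(k):=\oH(k)\circ e^{\ot k}$ and
\[
L:=\bigoplus_{k\ge1}M(k)\ot_{\Sigma_k}V^{\ot k}.
\]
This is a dg subalgebra of the free $\oH$-algebra on the complex $V$. For
$\mu\in M(k)$ and $\nu\in M(l)$, every leg of $\mu*\nu$ carries $e$. So
$\mu*\nu$ belongs to $e\oH e$, and we may define
\[
\la\mu\ot a,\nu\ot b\ra:=(-1)^{|\nu||a|}\,\theta_V(\mu*\nu;a,b).
\]
Gluing and $\theta_V$ are equivariant chain maps, hence this is a well-defined
graded symmetric chain map $L\ot L\to\bfk[-n]$.

The form is invariant. Indeed, let $\gamma\in\oH(r)$ and $x_i=\mu_i\ot a_i$ for
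$1\le i\le r+1$. To compute $\la\gamma(x_1,\ldots,x_r),x_{r+1}\ra$, one glues the
output of $\mu_i$ to the $i$th leg of $\gamma$ for every $i$ and applies
$\theta_V$ to the result and to $a_1,\ldots,a_{r+1}$. By the axioms of a cyclic
operad, this prescription is $\Sigma_{r+1}$-invariant.

The radical $\Rad L$ of the form is a subcomplex. It is an ideal, since
invariance rewrites $\la\gamma(x_1,\ldots,x_r),x_{r+1}\ra$ as the pairing of any
chosen $x_i$ with an element of $L$. Therefore $W:=L/\Rad L$ is a cyclic
$\oH$-algebra.

It remains to find $eW$. The space $eL$ is the free $e\oH e$-algebra on $V$, so
the structure of $V$ gives a surjective morphism $\alpha:eL\to V$ of dg
$e\oH e$-algebras. By \eqref{glue}, $\alpha$ preserves the forms. The form of
$V$ is nondegenerate, so $\Ker\alpha=\Rad(eL)$. As $e$ is self-adjoint, the sum
$L=eL\oplus(1-e)L$ is orthogonal and $\Rad(eL)=eL\cap\Rad L$. Hence $\alpha$
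induces an isomorphism $eW\cong V$.
\end{proof}

From now on, $\oH$ is the dg operad generated by a Lie bracket and unary
operations $e,h$, subject to the last two groups of relations in \eqref{hodge}.
The bracket and $e$ are closed, and the differential of $h$ is $1-e$. We let
$\Sigma_3$ act on the bracket by the sign and $\Sigma_2$ fix $e$ and $h$. The
relations and the differential are compatible with these actions, so $\oH$ is
cyclic. Its cyclic algebras are the cyclic dg Lie algebras with a Hodge
decomposition. Put $\oQ:=e\oH e$.

As a graded operad, $\oH$ is the coproduct of $\Lie$ and of the augmented algebra
with basis $1,e,h$. For $k\ge2$ the space $\oQ(k)$ is thus a direct sum over trees
with vertices decorated by $\Lie(j)$, $j\ge2$, with $e$ or $h$ on each internal
edge, and with $e$ on each leg. Let $B_r(k)$ be the span of the trees with $r$
vertices and with $h$ on all internal edges. It is a $\Sigma_{k+1}$-module in
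degree $1-r$. Cutting along the edges marked $e$ shows that $\oQ$ is freely
generated, as a graded operad, by the spaces $B_r(k)$.

On generators the differential is $d_0+d_1$, where $d_0$ contracts an edge and
$d_1$ replaces an $h$ by $-e$. In other words, $\oQ$ is the cobar construction of
the bar construction of $\Lie$, see \cite{bm,cl1}. Let
\[
K(k):=\Ker\big(d_0:B_{k-1}(k)\to B_{k-2}(k)\big),\qquad B_0(k):=0 .
\]
We need the following facts of Koszul duality \cite[\S\S7.3--7.4, 10.3]{lv}.
\begin{itemize}
\item[(i)] The spaces $K(k)$ generate a dg suboperad $\oL_\infty\subset\oQ$, which is
the operad of $\Linf$-algebras. The space $K(k)$ is spanned by the right-hand
side of \eqref{transfer}.
\item[(ii)] The morphism $\epsilon:\oQ\to\Lie$ given by $e\mapsto1$, $h\mapsto0$
restricts to a surjective quasi-isomorphism $p:\oL_\infty\to\Lie$.
\end{itemize}
The line $K(k)$ is $\Sigma_{k+1}$-stable. Since $\Sigma_k$ acts on it by the sign,
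so does $\Sigma_{k+1}$. Cyclic $\oL_\infty$-algebras are therefore the cyclic
$\Linf$-algebras.

\begin{proposition}\label{retraction}
There is a morphism of cyclic dg operads $\rho:\oQ\to\oL_\infty$ which is the
identity on $\oL_\infty$.
\end{proposition}

\begin{proof}
We define $\Sigma_{k+1}$-equivariant maps $\rho:B_r(k)\to\oL_\infty(k)$ with
$d\rho=\rho d$ and $p\rho=\epsilon$, by induction on $r$. Notice that $dB_r(k)$ lies
in the suboperad generated by trees with fewer than $r$ vertices.

If $r=k-1$, put $\rho:=1$ on $K(k)$. This commutes with $d$ by (i) and induction.
Let $C$ be a $\Sigma_{k+1}$-stable complement of $K(k)$ in $B_{k-1}(k)$. If
$r<k-1$, let $C:=B_r(k)$. It remains to define $\rho$ on $C$.

Let $x$ run over a basis of $C$. If $r=1$, then $dx=0$. We take for $\rho(x)$ a
lift of $\epsilon(x)$ of degree zero, which is closed because $\oL_\infty$
vanishes in positive degrees. If $r\ge2$, then $\epsilon(x)=0$, and $\rho(dx)$ is a
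cocycle with $p\rho(dx)=\epsilon(dx)=0$. By (ii) the complex $\Ker p$ is acyclic, and
we take for $\rho(x)$ a primitive of $\rho(dx)$ in $\Ker p$. Averaging the
resulting linear map over $\Sigma_{k+1}$ preserves both equations.

The operad morphism determined by these maps is cyclic, since it is
$\Sigma_{k+1}$-equivariant on generators.
\end{proof}

\section{The classical master equation}

\begin{theorem}\label{classical}
Every cyclic $\Linf$-algebra has a cubic model.
\end{theorem}

\begin{proof}
A cyclic $\Linf$-algebra $V$ becomes a cyclic $\oQ$-algebra through the morphism
$\rho$ of Proposition~\ref{retraction}. Lemma~\ref{extension} provides a cyclic dg
Lie algebra $W$ with a Hodge decomposition and an isomorphism $eW\cong V$ of cyclic
$\oQ$-algebras. The transferred operations on $eW$ are those by which
$\oL_\infty\subset\oQ$ acts. Since $\rho$ is the identity on $\oL_\infty$, they are
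the original operations of $V$.
\end{proof}

The morphism $\rho$ is chosen once, independently of $V$. Consequently every group
of strict automorphisms of $V$ acts on $W$. If $V$ has at most countable
dimension, so does $W$.

\begin{remark}
The $\Linf$-quasi-isomorphism $V\to W$ corresponds to a quasi-isomorphism of dg Lie
algebras from the bar--cobar construction of $V$ to $W$. In this sense the field
equations of \eqref{CS} on $W$ are equivalent to the quadratic equations of
\cite{cmz}, and Theorem~\ref{classical} supplies the action asked for there.
\end{remark}

\begin{example}
The space $B_2(3)$ is spanned by the three channels of a four-point diagram. As a
$\Sigma_4$-module it is the sum of $K(3)$ and an irreducible module of dimension
two. The latter is killed by $\rho$, because $\oL_\infty(3)$ is spanned by $l_3$ in
degree $-1$. For $v_1,\ldots,v_4\in V$ we get, in $W$,
\[
\big\la h[v_1,v_2],[v_3,v_4]\big\ra=\pm\tfrac13\la l_3(v_1,v_2,v_3),v_4\ra .
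\]
So each channel contributes one third of the quartic vertex, by exchange of an
auxiliary state $h[v_i,v_j]$.
\end{example}

\section{Other algebra types}

Let $\oP$ be a cyclic operad concentrated in degree zero which is binary quadratic
and Koszul. Define $\oH$, $\oQ$ and $K(k)$ as in Section~\ref{sec:operad}, with $\oP$
in place of $\Lie$. The spaces $K(k)$ are, up to suspension, the components of the
Koszul dual cooperad. They generate the minimal resolution $\oP_\infty\subset\oQ$ of
$\oP$, which thereby acquires its cyclic structure, and the inclusion gives the
formulas of homotopy transfer.

\begin{theorem}\label{general}
Every cyclic $\oP_\infty$-algebra is equal to the homotopy transfer, along a Hodge
decomposition, of a cyclic dg $\oP$-algebra.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{retraction} used only that the
$\Sigma_{k+1}$-modules $K(k)$ generate a dg suboperad which maps to $\oP$ by a
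surjective quasi-isomorphism. This holds by Koszulness. We conclude by
Lemma~\ref{extension} as before.
\end{proof}

\begin{example}
Every cyclic ${\rm A}_\infty$-algebra, such as a classical open string field theory
\cite{kajiura}, is transferred from a dg associative algebra with a nondegenerate
invariant form. Every cyclic ${\rm C}_\infty$-algebra is transferred from a dg
commutative one. No connectivity is assumed, but the models need not be unital or
of finite type.
\end{example}

\section{The tetrahedron and loop homotopy Lie algebras}\label{sec:tetra}

From here on $n=3$, and we work in coordinates. Variables come in Darboux pairs
$(x_\alpha,\xi_\alpha)$, with $x_\alpha$ even and $|x_\alpha|+|\xi_\alpha|=-1$. On a
tensor product of copies of the polynomial algebra, put
\[
\Delta_{ij}:=\sum_\alpha\big(\partial^{(i)}_{x_\alpha}\partial^{(j)}_{\xi_\alpha}
+\partial^{(j)}_{x_\alpha}\partial^{(i)}_{\xi_\alpha}\big),
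\]
where superscripts indicate the factor. With $m$ denoting multiplication, define
\[
\Delta:=\sum_\alpha\partial_{x_\alpha}\partial_{\xi_\alpha},\qquad
\{-,-\}:=m\circ\Delta_{12},\qquad
T:=m\circ\prod_{1\le i<j\le4}\Delta_{ij},
\]
the product being taken in a fixed order. The bracket is graded symmetric of degree
$1$. The operation $T$ has four arguments and degree $6$. It is graded symmetric,
because $\Sigma_4$ permutes the six edges of a tetrahedron evenly. We abbreviate
$T(S):=T(S,S,S,S)$.

The tetrahedron is a cocycle in Kontsevich's graph complex
\cite{kontsevich}, \cite[\S\S2--3]{mw}. This means that, with Koszul signs,
\begin{equation}\label{cocycle}
\sum_{i}\pm\big\{T(F_1,\ldots,\widehat{F_i},\ldots,F_5),F_i\big\}
=\sum_{i<j}\pm T\big(\{F_i,F_j\},F_1,\ldots,\widehat{F_i},\ldots,
\widehat{F_j},\ldots,F_5\big).
\end{equation}
Indeed, the right-hand side splits a vertex of the tetrahedron in two. Splittings
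that create a univalent vertex give the left-hand side. The others subdivide an
edge, and each subdivision occurs twice with opposite signs.

Let $R$ be a ring of coefficients and $\frm\subset R$ a nilpotent ideal, possibly
zero. Consider formal series over $R$ in at most countably many Darboux pairs.

\begin{definition}
A series is \emph{locally finite} if each variable occurs in only finitely many of
its monomials of any given length. We denote by $\cO$ the graded space of locally
finite series modulo constants.
\end{definition}

The operations $\Delta$, $\{-,-\}$ and $T$ are defined on $\cO$. To see this for $T$,
fix a variable and a length. An output monomial containing that variable inherits
it from one of finitely many monomials of an argument. Each of the other three
monomials involved contains the Darboux partner of a variable of this one, which
again leaves finitely many choices. The same reasoning works for any connected graph,
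so the Jacobi identity and \eqref{cocycle} hold in $\cO$ coefficient by coefficient.

Give each variable weight $1$ and elements of $\frm^j$ weight at least $2j$. Let
$\cO_p$ consist of the series of weight at least $p$. The bracket lowers weight by at
most $2$, and $T$ by at most $12$. Since $\frm$ is nilpotent, $\cO$ is complete for
this filtration.

\begin{definition}\label{action}
Let $v$ denote the Darboux coordinates of a finite-dimensional space $V$. A
\emph{system of auxiliary fields} consists of further Darboux pairs
$\{a_i,a_i^*\}$, in which $a_i$ may have either parity, and of a quadratic form $q(a)$
of degree zero. We require $q$ to be a sum of nondegenerate forms in disjoint finite
sets of the $a_i$. A \emph{locally finite action} is a locally finite series of degree
zero
\[
S_W=q(a)+S_2(v)+I(v,a,a^*),
\]
where $S_2$ is quadratic, and $I$ has weight at least $3$ and finitely many linear
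terms. It is \emph{cubic} if it has no monomials of length greater than three.
\end{definition}

The \emph{propagator} is the covariance of the formal Gaussian $e^q$, that is, the
graded symmetric form $P$ on the span of the $a_i$ with
\begin{equation}\label{propagator}
P\big(\{q,a_i^*\},a_j\big)=-\{a_i^*,a_j\}.
\end{equation}
The \emph{effective action} on $V$ is $S_2$ plus the usual sum over connected Feynman
graphs \cite{djp}. The vertices come from $I|_{a^*=0}$, the edges carry $P$, the legs
carry $v$, and a graph with $g$ loops has the factor $\hbar^g$. By local finiteness,
each graph with a leg is a finite sum.

The sum over trees is the \emph{tree-level effective action}. It equals
$S_W(v,a(v),0)$, where $a(v)$ solves $\partial S_W/\partial a_i(v,a,0)=0$ for all $i$.
The solution is found by iteration in the weight, and modulo any given weight only
finitely many $a_i(v)$ are nonzero.

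\begin{example}\label{finiterank}
Let $W$ be a cubic model of at most countable dimension of a finite-dimensional $V$.
The kinetic form on $hW$ is an orthogonal sum of nondegenerate forms of rank at most
two, so Remark~\ref{geometry} gives a system of auxiliary fields. The action \eqref{CS}
is locally finite if and only if all operators $[w,-]$ have finite rank.
\end{example}

For $G\in\cO_p$ of degree $-1$, with $p\ge3$, the operator $\{G,-\}$ is a derivation of
the bracket which raises weight. So $\varphi_G:=\exp\{G,-\}$ is an automorphism of the
bracket on $\cO$.

\begin{lemma}\label{invariance}
If $S\in\cO_2$ has degree zero and $\{S,S\}=0$, then
\[
T(\varphi_GS)=\varphi_GT(S)+\{\varphi_GS,Y\}\qquad\text{for some }Y\in\cO_{p-6}.
\]
\end{lemma}

\begin{proof}
Put $S_t:=\varphi_{tG}S$, so that $\{S_t,S_t\}=0$. Equation \eqref{cocycle} for the
arguments $S_t,S_t,S_t,S_t,G$ gives
\[
\frac d{dt}T(S_t)=4T\big(\{G,S_t\},S_t,S_t,S_t\big)
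=\{G,T(S_t)\}+4\big\{S_t,T(S_t,S_t,S_t,G)\big\}.
\]
Hence the derivative of $\varphi_{(1-t)G}T(S_t)$ is
$\{S_1,4\varphi_{(1-t)G}T(S_t,S_t,S_t,G)\}$. In each length everything is polynomial in
$t$, and we integrate from $0$ to $1$.
\end{proof}

The next lemma is a locally finite version of the decomposition theorem for cyclic
homotopy algebras \cite{kajiura,cl2}.

\begin{lemma}\label{normal}
Let $S_W$ be a locally finite action with $\{S_W,S_W\}=0$, and let $S$ be its
tree-level effective action. There are $G_p\in\cO_p$ of degree $-1$, $p\ge3$, such that
$\varphi_{G_p}\cdots\varphi_{G_3}S_W$ converges to $q+S$ in $\cO$.
\end{lemma}

\begin{proof}
Put $d:=\{q+S_2,-\}$. It maps the span of the $a_i^*$ isomorphically onto the span of the
$a_i$. Let $s$ be the derivation which is inverse to $d$ on the latter span and kills
$v$ and $a^*$. It preserves local finiteness, and $ds+sd=N$ counts the variables $a,a^*$
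in a monomial.

Write $I=I_0+I'$, where $I_0$ depends only on $v$ and $N>0$ on every monomial of $I'$.
Suppose that $I'\in\cO_p$, as is true for $p=3$. The part of the master equation with
$N>0$ shows that $dI'\in\cO_{p+1}$. For $G:=-sN^{-1}I'$ we get $dG\equiv-I'$, and therefore
\[
\varphi_GS_W\equiv S_W+dG\equiv q+S_2+I_0 \pmod{\cO_{p+1}}.
\]
Brackets preserve finiteness of the linear part. So $\varphi_GS_W$ is again a locally finite
action, and we may put $G_p:=G$ and continue. The limit has the form $q+S'(v)$, and its
tree-level effective action is $S'$.

It remains to see that no step changes the tree-level effective action modulo constants.
Every monomial of $G$ contains some $a_i^*$. For $S_t:=\varphi_{tG}S_W$ this gives
\[
\frac{dS_t}{dt}\Big|_{a^*=0}
=\sum_i\pm\frac{\partial G}{\partial a_i^*}\,\frac{\partial S_t}{\partial a_i}\Big|_{a^*=0},
\]
which vanishes at the critical point of $S_t$. Thus the critical value does not depend on
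$t$, and $S'=S$.
\end{proof}

\begin{theorem}\label{obstruction}
Let $S$ be the tree-level effective action of a locally finite cubic action $S_W$ with
$\{S_W,S_W\}=0$. Then $T(S)=\{S,Y\}$ for some formal series $Y$ on $V$.
\end{theorem}

\begin{proof}
The operation $T$ differentiates each argument three times. Hence $T(S_W)=0$ in $\cO$,
and $T(q+S)=T(S)$.

Let $S_{(p)}:=\varphi_{G_p}\cdots\varphi_{G_3}S_W$ as in Lemma~\ref{normal}. By
Lemma~\ref{invariance} and induction, $T(S_{(p)})=\{S_{(p)},Y_p\}$, where $Y_2:=0$ and
$Y_p-\varphi_{G_p}Y_{p-1}\in\cO_{p-6}$. The $Y_p$ converge to some $Y_\infty$, and
$T(S)=\{q+S,Y_\infty\}$ in $\cO$. Now set $a=a^*=0$. This kills $\{q,Y_\infty\}$ and gives
the claim up to a constant. The constant has degree $6$, so it is zero.
\end{proof}

We now show that the obstruction occurs. Take five Darboux pairs
$(z,\zeta),(x_1,\xi_1),\ldots,(x_4,\xi_4)$ with
\[
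|\zeta|=|\xi_1|=|\xi_2|=|\xi_3|=1,\qquad|\xi_4|=3 ,
\]
so that $|z|=-2$. Let $(w_1,\ldots,w_4):=(1,1,1,-3)$ and $E:=\sum_iw_ix_i\xi_i$. For
$\alpha,\beta\in R$ consider the polynomial of degree zero
\begin{equation}\label{example}
S:=\alpha\,\zeta E+\beta\,z^3\xi_1\xi_2\xi_3\xi_4 .
\end{equation}

\begin{theorem}\label{nogo}
The polynomial \eqref{example} satisfies $\Delta S=\{S,S\}=0$, and hence \eqref{QME}. If
$\alpha^3\beta\ne0$, no locally finite cubic solution of the classical master equation
has a tree-level effective action which agrees with $S$ in lengths $1,\ldots,7$.
\end{theorem}

\begin{proof}
Put $X:=\zeta E$, $\Xi:=\xi_1\xi_2\xi_3\xi_4$ and $Z:=z^3\Xi$. The variables of $Z$ include
no Darboux pair, so $\Delta Z=\{Z,Z\}=0$. We have $\Delta X=\pm\zeta\sum w_i=0$, and
$\{X,X\}=0$ because $\zeta^2=0$ and $X$ does not contain $z$. Finally,
\[
\{X,Z\}=\pm3z^2E\,\Xi\pm\Big(\sum w_i\Big)\zeta Z=0,
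\]
since $\xi_i\Xi=0$. This proves the first claim.

We compute $T(S)$. A term with two arguments $Z$ is killed by the operator $\Delta_{ij}$
joining them. An argument $X$ is cubic, so one of its three derivatives must be
$\partial_\zeta$, and the corresponding edge must lead to an argument $Z$. Hence
$T(S)=4\alpha^3\beta\,T(X,X,X,Z)$, and
\[
T(X,X,X,Z)=\pm\,\partial_z^3Z\cdot\Delta_{12}\Delta_{23}\Delta_{31}(E\ot E\ot E).
\]
The last factor has two nonzero terms for each index $i$. Their odd derivatives are
$\partial^{(2)}_{\xi_i}\partial^{(3)}_{\xi_i}\partial^{(1)}_{\xi_i}$ and
$\partial^{(1)}_{\xi_i}\partial^{(2)}_{\xi_i}\partial^{(3)}_{\xi_i}$, which are equal
because they differ by an even permutation. So this factor is $\pm2\sum w_i^3=\mp48$, and
\[
T(S)=\pm1152\,\alpha^3\beta\;\Xi .
\]

Let $S'$ differ from $S$ by terms of length at least $8$. Let $\pi$ be the homomorphism
onto the exterior algebra over $R$ on $\xi_1,\ldots,\xi_4$ which sets
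$z=\zeta=x_i=0$. It kills all partial derivatives of $S$ and all monomials of length at
least $5$. Hence it kills the partial derivatives of $S'$, and $\pi\{S',Y\}=0$ for every
$Y$. On the other hand, $T(S')-T(S)$ has length at least $8+3\cdot3-12=5$. Thus
$\pi T(S')=\pi T(S)\ne0$, and Theorem~\ref{obstruction} applies.
\end{proof}

\begin{corollary}\label{loops}
Let $\alpha=\beta=1$. The loop homotopy Lie algebra \eqref{example} is not the effective
action of a locally finite cubic solution of \eqref{QME}, even if the couplings are allowed
to be power series in $\hbar$. In each cubic model of countable dimension of its classical
part, some operator $[w,-]$ has infinite rank.
\end{corollary}

\begin{proof}
For the first claim, reduce modulo $\hbar$ and apply Theorem~\ref{nogo}. For the second, use
Example~\ref{finiterank}.
\end{proof}

\begin{remark}[Geometric interpretation]
The term $\zeta E$ is the Hamiltonian of the Chevalley--Eilenberg vector field of a solvable
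graded Lie algebra, and $z^3\Xi$ is an invariant trivector field. The computation above
contracts this trivector with the third component $\sum w_i^3$ of the Chern character. We
modelled the example on the theorem of Dolgushev, Rogers and Willwacher \cite{drw}, going
back to Kontsevich, that wheel classes act in this way on polyvector fields of a smooth
variety.
\end{remark}

Taking $R=\bfk[\kappa]/(\kappa^9)$, $\frm=(\kappa)$, $\alpha=\kappa$ and $\beta=\kappa^5$
shows that the obstruction is visible at a finite order of perturbation theory. The proof of
Theorem~\ref{obstruction} says nothing about quartic actions, and we do not know whether they
always suffice.

\section{The quantum master equation}

In this section $R$ is a complete local Noetherian $\bfk$-algebra with maximal ideal $\frm$
and residue field $\bfk$, and $\hot$ is the $\frm$-adically completed tensor product. The
notions of Section~\ref{sec:tetra} are applied modulo each power of $\frm$.

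Let $U$ be the span of the coordinates on a finite-dimensional odd symplectic space $V$. Fix
$S_2\in\Sym^2(U)$ of degree zero with $\{S_2,S_2\}=0$, and put
\[
d:=\{S_2,-\},\qquad D:=d+\Delta .
\]
Then $(\Sym(U),D)$ is an MV-algebra in the sense of \cite{mv}. Its quantum master equation is
\begin{equation}\label{MV}
De^S=0,\qquad S\in\Sym(U)\hot\frm\ \text{ of degree zero},
\end{equation}
which is \eqref{QME} for $S_2+S$ at $\hbar=1$.

\begin{example}\label{kappa}
Let $S_2+\sum\hbar^gS_{g,l}$ solve \eqref{QME}, where $S_{g,l}$ has length $l$ and
$2g-2+l>0$. Then $S:=\sum\kappa^{2g-2+l}S_{g,l}$ solves \eqref{MV} over $\bfk[[\kappa]]$ and
determines all the $S_{g,l}$. So \eqref{MV} includes all finite-dimensional loop homotopy Lie
algebras.
\end{example}

\begin{theorem}\label{universal}
There are a system of auxiliary fields and a locally finite homogeneous cubic series $C$, both
defined over $\bfk$ and depending only on $V$ and $S_2$, with the following property. For
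every $R$ and every solution $S$ of \eqref{MV} there is an affine-linear function $\lambda$
with coefficients in $\frm$ such that
\begin{itemize}
\item[(i)] $S_W:=q+S_2+C+\lambda$ is a locally finite cubic action and
$\Delta S_W=\{S_W,S_W\}=0$;
\item[(ii)] modulo each power of $\frm$, the Feynman expansion of $S_W$ has finitely many
nonzero terms, vacuum graphs included;
\item[(iii)] the effective action of $S_W$ at $\hbar=1$ is exactly $S_2+S$.
\end{itemize}
\end{theorem}

We first obtain $S$ from an interaction of arbitrary length, and then lower the length.

\begin{definition}
A \emph{Gaussian datum} consists of a finite-dimensional complex $F$, a chain map
$f_1:F\to U$ and a linear map $f_2:\Sym^2(F)\to\bfk$ of degree zero such that
\begin{equation}\label{datum}
f_2\circ d=\Delta\circ\Sym^2(f_1).
\end{equation}
Its \emph{Wick map} is $\gamma:=\Sym(f_1)\circ\exp(\partial_{f_2}):\Sym(F)\to\Sym(U)$, where
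$\partial_{f_2}$ is the second-order operator contracting two factors by $f_2$.
\end{definition}

We have $[\partial_{f_2},d]=\partial_{f_2\circ d}$, and this operator commutes with
$\partial_{f_2}$. Hence
$\exp(\partial_{f_2})\,d=(d+\partial_{f_2\circ d})\exp(\partial_{f_2})$, and \eqref{datum} gives
\begin{equation}\label{chain}
\gamma\circ d=D\circ\gamma .
\end{equation}
In the language of \cite{mv}, $\gamma$ is the convolution exponential of $f=f_1+f_2$.
Equation \eqref{chain} says that $f$ is an MV-morphism, and $\log\gamma(e^J)$ is the
push-forward $f_!(J)$.

\begin{lemma}\label{realize}
For every Gaussian datum there are finitely many auxiliary fields and a linear map $\iota$
of degree zero from $F$ to the linear functions of $v,a,a^*$ such that
\begin{itemize}
\item[(i)] $\iota\circ d=\{q+S_2,-\}\circ\iota$ and $\{\iota F,\iota F\}=0$;
\item[(ii)] for $G\in\Sym(F)$, the Gaussian expectation of $\iota(G)|_{a^*=0}$ over the $a_i$ is
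$\gamma(G)$.
\end{itemize}
Here $\iota$ is extended to $\Sym(F)$ multiplicatively.
\end{lemma}

\begin{proof}
On $A:=F\oplus F^\vee$, let $P$ be the sum of $f_2$ and the evaluation pairing. It is
nondegenerate. Take a basis of $A$ as the fields $a_i$, and let $q$ be the quadratic form with
propagator $P$. The operator $d_A:=\{q,-\}$ kills $A$ and maps the span $A^*$ of the antifields
isomorphically onto $A$. Let $s:A\to A^*$ be the inverse. Extend $P$ to $\Sym^2(A\oplus A^*)$ by
zero on products containing an antifield. By \eqref{propagator},
\[
P\circ d_A+\Delta=0\qquad\text{on }\Sym^2(A\oplus A^*).
\]

For $y\in F\subset A$ put $j(y):=y+s(dy)$, where $dy$ is computed in $F$. Then
$d_Aj(y)=dy=j(dy)$ and $P\circ\Sym^2(j)=f_2$. So $\iota:=f_1+j$ is a chain map, and (ii) is Wick's
formula. Finally,
\[
\Delta\circ\Sym^2(\iota)=\Delta\circ\Sym^2(f_1)-P\circ d_A\circ\Sym^2(j)
=f_2\circ d-f_2\circ d=0 .
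\]
Since $\{u,u'\}=\Delta(uu')$ for linear functions $u,u'$, this proves (i).
\end{proof}

\begin{proposition}\label{onto}
There is a Gaussian datum $F_1$ such that, for every $R$, every solution $S$ of \eqref{MV}
satisfies $e^S=\gamma(e^J)$ for some $J\in\Sym(F_1)\hot\frm$ of degree zero with $dJ=0$.
\end{proposition}

\begin{proof}
We first compute the cohomology of $D$. Choose a graded complement $H$ of $dU$ in
$\Ker(d|_U)$. The bracket is nondegenerate on $H$, and $H^\perp$ is an acyclic subcomplex. As a
complex for $D$, we have $\Sym(U)=\Sym(H)\ot\Sym(H^\perp)$. The filtration by length shows that
the cohomology of the second factor is spanned by $1$. In Darboux coordinates
$(x_i,\xi_i)_{1\le i\le r}$ on $H$, the first factor is the tensor product of the complexes
$(\bfk[x_i,\xi_i],\partial_{x_i}\partial_{\xi_i})$, with cohomology $\bfk\xi_i$. So the cohomology
of $D$ is spanned by $\xi_1\cdots\xi_r$.

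Let $U'$ be a copy of the graded space $U$ and $dU'$ a formal shifted copy. Let $H'$ be spanned by
closed generators $\eta_i$ of degree $|\xi_i|$. Put
\[
F_1:=U'\oplus dU'\oplus H',\qquad
f_1(u'):=u,\quad f_1(du'):=du,\quad f_1(\eta_i):=\xi_i .
\]
The cocycles of $\Sym^2(F_1)$ are the direct sum of $\Sym^2(H')$ and the coboundaries. The
functional $\Delta\circ\Sym^2(f_1)$ kills the first summand because $\{\xi_i,\xi_j\}=0$, and the
second because $\Delta d=0$ on $\Sym^2(U)$. Thus \eqref{datum} defines $f_2$ consistently on
coboundaries. We extend it so that it vanishes on $\Sym^2(H')$.

The Wick map is surjective, since $f_1$ is surjective and $\exp(\partial_{f_2})$ is invertible. It
is surjective on cohomology, since $\gamma(\eta_1\cdots\eta_r)=\xi_1\cdots\xi_r$. Hence it is
surjective on cocycles.

Let $Z$ be the space of cocycles of degree zero in $\Sym(F_1)$. We construct
$J^{(N)}\in Z\ot\frm$ with $\gamma(e^{J^{(N)}})\equiv e^S$ modulo $\frm^N$, starting from
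$J^{(1)}:=0$. By \eqref{MV} and \eqref{chain}, the difference $e^S-\gamma(e^{J^{(N)}})$ is
$D$-closed. Its image in $\Sym(U)\ot\frm^N/\frm^{N+1}$ is therefore that of $\gamma(J')$ for some
$J'\in Z\ot\frm^N$. Since $e^{J^{(N)}+J'}\equiv e^{J^{(N)}}+J'$ modulo $\frm^{N+1}$, we may take
$J^{(N+1)}:=J^{(N)}+J'$. The limit is the required $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
We use a tower of fields for the symmetric powers, as in \cite{cmz,erbin}, arranged so that each
field meets only finitely many others.

Take $F_1$ from Proposition~\ref{onto} and put $Y_k:=\Sym^k(F_1)$, so that $Y_1=F_1$. For $k\ge2$
let $F_k:=Y_k\oplus Y_k^\vee$, with $f_1:=0$ and $f_2$ the evaluation pairing. Evaluation is a chain
map, so $F_k$ is a Gaussian datum. Apply Lemma~\ref{realize} to each $F_k$, $k\ge1$, with disjoint sets
of auxiliary fields. We obtain a system of auxiliary fields and a map $\iota$ on
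$F:=\bigoplus_kF_k$. Only $\iota F_1$ involves $v$, so both assertions of the lemma hold for $F$.

For $k\ge2$ put $k':=\lfloor k/2\rfloor$ and $k'':=\lceil k/2\rceil$. Let
\[
\sigma_k:Y_k\to Y_{k'}\ot Y_{k''}
\]
be the component of the standard coproduct of $\Sym(F_1)$, divided by $\binom k{k'}$. It is a chain
map and a right inverse of multiplication. As a tensor in $Y_{k'}\ot Y_{k''}\ot Y_k^\vee$, it defines
a closed element $C_k\in\Sym^3(F)$ of degree zero. Set
\[
C:=\sum_{k\ge2}\iota(C_k).
\]
The summand $F_l$ occurs in $C_k$ only for $k\in\{l,2l-1,2l,2l+1\}$, so $C$ is locally finite.

Given $S$, take $J=\sum_{k\ge0}J_k$ from Proposition~\ref{onto}, with $J_k$ of length $k$. For
$k\ge1$, regard $J_k$ as a \emph{linear} element $\tilde J_k\in Y_k\ot\frm\subset F\ot\frm$. It is
closed. Put $\tilde J:=J_0+\sum_{k\ge1}\tilde J_k$ and $\lambda:=\iota(\tilde J)$. These sums are
finite modulo each power of $\frm$.

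The interaction $C+\lambda$ is a function of the variables $\iota F$, whose brackets vanish. It is
therefore killed by $\Delta$ and has zero bracket with itself. It is killed by $\{q+S_2,-\}$ because
$\iota$ is a chain map. Also $\{q+S_2,q+S_2\}=0$, and $\Delta(q+S_2)$ is a constant of degree $1$,
hence zero. This proves (i).

Now work modulo $\frm^N$, and choose $K$ with $J_k=0$ for $k>K$. In a nonzero Feynman graph, each
half-edge of type $Y_k$ with $k\ge2$ is joined to one of type $Y_k^\vee$, and conversely. So the
$Y_k^\vee$-edge of a vertex $C_k$ leads either to a source $\tilde J_k$ or to a vertex $C_l$ with
$l>k$. It follows that the cubic vertices form binary trees rooted at the sources, and that the tree
rooted at $\tilde J_k$ has $k-1$ cubic vertices. There are fewer than $N$ sources, and only
$F_1,\ldots,F_K$ occur. This proves (ii).

By Lemma~\ref{realize}(ii), the sum over all graphs, connected or not, is the Wick map of $F$ applied
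to $\exp(C_2+\cdots+C_K+\tilde J)$. We perform the contractions in $F_K,F_{K-1},\ldots,F_2$ in turn.
Contraction with $C_k$ acts as the even derivation $y\mapsto\sigma_k(y)$ of the variables $y\in Y_k$,
and $\sigma_k(y)$ involves only lower indices. So, for a function $G$ not involving $Y_k^\vee$, the
contractions in $F_k$ turn $e^{C_k}G(y)$ into $G(\sigma_k(y))$, by Taylor's formula. Each $\sigma_k$ is
a right inverse of multiplication, so the successive substitutions turn $\tilde J$ into
$J\in\Sym(F_1)\ot\frm/\frm^N$. The remaining contractions, in $F_1$, give $\gamma(e^J)=e^S$. The sum
over connected graphs is the logarithm $S$, which proves (iii).
\end{proof}

\begin{remark}[Geometric interpretation]
The action $q+S_2+C$ describes one unimodular cyclic dg Lie algebra, and $\lambda$ curves it by a closed
central element. The sources form a linear space, and the BV integral maps this space onto the solutions
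of \eqref{MV}. By Example~\ref{kappa}, all amplitudes of a finite-dimensional loop homotopy Lie algebra
are obtained in this way, those of \eqref{example} included. A vertex of genus zero may, however, be
produced by a graph with loops. Corollary~\ref{loops} shows that no locally finite cubic action can
respect the genus in general.
\end{remark}

\end{document}
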